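\documentclass[leqno,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Survival of the Branching Random Walk\\ below an Arbitrary Barrier}
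\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A branching random walk on $\R$ is killed above a barrier, which may be any function of the generation. We work in the boundary case, under a moment condition on the broods. We prove that the survival probability is, up to a constant independent of the barrier, the smallest first moment bound that a second barrier can provide. This gives a necessary and sufficient condition for survival in terms of a single random walk, and answers a question of Jaffuel. The estimate holds for every property of trajectories that is preserved by lowering them, and it does not require a finite variance. We deduce an explicit survival test for nondecreasing barriers of order $n^{1/3}$. We also deduce that the minimum over a generation of any monotone, translation covariant functional of the trajectory is tight around an optimal stopping threshold, and we find its limit law when the first generations play no role.
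\end{abstract}

\section{Introduction}

Consider a branching random walk on $\R$, started from one individual at the origin. Each individual has finitely many children. Their displacements from the parent form a point process, and these point processes are independent and identically distributed. We write $\cT_n$ for generation $n$ and $\cT_\infty$ for the set of infinite lines of descent. An individual $u$ has generation $|u|$, displacement $\xi_u$ and position $V(u)$, and $u_i$ is her ancestor in generation $i$.

A \emph{barrier} is any function $\varphi:\N\to(-\infty,+\infty]$ with $\varphi(0)\ge0$. Individuals born above it are killed, so the survival probability is
\[
\cP(\varphi):=\p\left(\exists u\in\cT_\infty,\ \forall i\ge1,\ V(u_i)\le\varphi(i)\right).
\]
The model goes back to Kesten \cite{Kes} in continuous time and to Biggins, Lubachevsky, Shwartz and Weiss \cite{BLSW} in discrete time. Its basic problem is to decide for which barriers $\cP(\varphi)$ is positive.

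Let $\mu$ be the intensity measure of $\{\xi_u:|u|=1\}$ and let $\Phi(t):=\int\ee^{-tz}\mu(\dd z)$. We work in the critical, or boundary, case:
\begin{equation}\label{crit}
\Phi(0)<+\infty,\qquad \mu((-\infty,0))>0,\qquad \Phi(1)=1,\qquad \int z\ee^{-z}\mu(\dd z)=0 .
\end{equation}
Let $X,X_1,X_2,\dots$ be independent with law $\ee^{-z}\mu(\dd z)$. Then $S_n:=X_1+\dots+X_n$ is a centered random walk. We put $\sigma^2:=\E[X^2]\in(0,+\infty]$.

\begin{theorem}[Biggins et al.\ \cite{BLSW}]\label{t:BLSW}
Under \eqref{crit}, for every $\eps>0$ the probability $\omega_\eps$ of survival below the barrier $i\mapsto\eps i$ is positive. Below the barrier $0$ the process dies out.
\end{theorem}

Jaffuel \cite{Jaf} located the transition between these two cases. When $\sigma^2$ is finite, the barrier $an^{1/3}$ allows survival for $a>a_c:=\frac32(3\pi^2\sigma^2)^{1/3}$, and not for $a<a_c$. He left open the case $a=a_c$, and the problem of finding a necessary and sufficient condition on a general barrier.

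Much has been learnt since about barriers of a prescribed shape. For branching Brownian motion, Roberts \cite{Rob} proved survival at $a_c$ and even below a slightly lower curve. Mallein \cite{Mal} studied continuous profiles on the scale $n^{1/3}$, and Liu and Zhang \cite{LZ} found the critical constant when $X$ is attracted to a stable law. For linear barriers the survival probability is estimated in \cite{GHS,BG,AJ}, and sharply in the Brownian case in \cite{BBS,MS}.

In most of these works the upper bound comes from a second barrier $\psi$ placed under $\varphi$: one counts the individuals who are the first of their line to fall below $\psi$. The lower bound needs a separate argument, fitted to the shape of $\varphi$. Our purpose is to show that the second barrier always gives the right answer, whatever $\varphi$ may be.

We need one assumption on the broods. With $Z_a:=\#\{u\in\cT_1:\xi_u\le a\}$, we suppose that for some $\delta\in(0,1]$ and $C<+\infty$,
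\begin{equation}\label{brood}
\forall a\in\R,\qquad \E\big[Z_a^{1+\delta}\big]\le C\,\E[Z_a].
\end{equation}
This holds if the number of children is bounded, with any dependence between the displacements. It also holds if the number of children has a moment of order $1+\delta$ and is independent of a sequence of identically distributed displacements. \emph{Conditions \eqref{crit} and \eqref{brood} are in force throughout.} Their role is discussed in Appendix \ref{s:app}.

A \emph{second barrier of length $n\ge1$} is a function $\psi:\{0,\dots,n\}\to[-\infty,+\infty]$ with $\psi\le\varphi$ and $\psi(n)=\varphi(n)$. We set
\begin{gather*}
R_j(\psi):=\E\left[\ee^{S_j};\ \forall i<j,\ \psi(i)<S_i\le\varphi(i),\ \text{and } S_j\le\psi(j)\right],\\
\Gamma(\varphi):=\inf_{n\ge1}\ \inf_{\psi\text{ of length }n}\ \sum_{j=0}^nR_j(\psi).
\end{gather*}

\begin{theorem}\label{t:barrier}
There is a constant $c>0$, depending only on the reproduction law, such that for every barrier $\varphi$,
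\[
c\,\Gamma(\varphi)\le\cP(\varphi)\le\Gamma(\varphi).
\]
In particular, the process survives with positive probability if and only if $\Gamma(\varphi)>0$.
\end{theorem}

No regularity, monotonicity or growth is required of $\varphi$, and $\sigma^2$ may be infinite. The criterion involves only the walk $S$, and the best $\psi$ is given by the recursion \eqref{bellman} below. For monotone barriers of the critical order, the infimum can be eliminated.

\begin{theorem}[explicit test]\label{t:test}
Assume $\E|X|^3<+\infty$ and put $\kappa:=\pi^2\sigma^2/2$. Let $\varphi$ be a finite nondecreasing barrier with $\varphi(n)=O(n^{1/3})$. Then $\cP(\varphi)>0$ if and only if there is a real sequence $(y_n)$ such that
\begin{equation}\label{test}
\forall n\ge0,\qquad y_n<\varphi(n)\quad\text{and}\quad y_{n+1}=y_n+\frac{\kappa}{(\varphi(n)-y_n)^2}.
\end{equation}
The ``if'' part does not need the growth condition, and the ``only if'' part does not need monotonicity.
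\end{theorem}

Recursion \eqref{test} is a discrete form of the differential equation of \cite{Jaf}. It has a solution when $\varphi(n)=a_cn^{1/3}$; see Remark \ref{r:ac}.

\subsection{Monotone properties of trajectories}

Theorem \ref{t:barrier} is a special case of a stronger statement, which is the central result of the paper. A Borel set $A\subset\R^n$ is \emph{decreasing} if $x\in A$ and $y_i\le x_i$ for all $i$ imply $y\in A$. We define
\begin{gather*}
\cP(A):=\p\big(\exists u\in\cT_n,\ (V(u_1),\dots,V(u_n))\in A\big),\\
\Gamma(A):=\inf_\tau\E\big[\ee^{S_\tau};\tau\le n\big],
\end{gather*}
where $\tau$ runs over the stopping times of $S$ such that $\tau\le n$ on the event $\{(S_1,\dots,S_n)\in A\}$.

\begin{theorem}[the first moment is sharp]\label{t:main}
There is a constant $c>0$, depending only on the reproduction law, such that for every $n\ge1$ and every decreasing set $A\subset\R^n$,
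\[
c\,\Gamma(A)\le\cP(A)\le\Gamma(A).
\]
\end{theorem}

The closest general results are those of Evans \cite{Eva}, Lyons \cite{Lyo} and Pemantle and Peres \cite{PP}. For independent displacements and a finite offspring variance, they characterize the sets of trajectories that are hit by means of a capacity, that is, of an optimized second moment. The quantity $\Gamma$ is instead a Hausdorff content, or a minimal cut. For general sets the two are not comparable: a critical Galton--Watson process has minimal cut $1$ and dies out. Theorem \ref{t:main} says that this gap disappears for decreasing sets. It is thus an analogue of the Kahn--Kalai conjecture \cite{KK}, proved by Park and Pham \cite{PaPh}, with no logarithmic loss.

\subsection{The minimal cost of a trajectory}

We call \emph{cost} a function $F:\R^n\to\R$, for any $n\ge1$, which is nondecreasing in each coordinate and satisfies $F(x_1+h,\dots,x_n+h)=F(x)+h$. Examples are $x_n$, $\max_i(x_i-\varphi(i))$, weighted averages, order statistics, $\log\sum_i\ee^{x_i}$, and all maxima, minima and averages of these. We set
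\[
M_F:=\min_{u\in\cT_n}F(V(u_1),\dots,V(u_n)),\qquad m_F:=\inf\left\{t:\Gamma(\{F\le t\})\ge\tfrac12\right\},
\]
with $M_F=+\infty$ if $\cT_n$ is empty.

\begin{theorem}\label{t:cost}
{\rm(i)} For every $\lambda\in(0,1)$ there is $C_\lambda$ such that for all costs $F$ and all $K\ge0$,
\[
\p(M_F\le m_F-K)\le C_\lambda\ee^{-(1-\lambda)K}.
\]
Moreover $\sup_F\p(m_F+K<M_F<+\infty)\to0$ as $K\to+\infty$.

{\rm(ii)} Assume that $\Phi(t)<+\infty$ for some $t>1$ and that $\mu$ is not carried by a set $a+d\Z$. Let $F_i$ be a cost which does not depend on its first $k_i$ coordinates, where $k_i\to\infty$. Then there is a bounded sequence $(t_i)$ such that
\[
\forall t\in\R,\qquad\p(M_{F_i}>m_{F_i}+t_i+t)\longrightarrow\E\big[\exp(-\ee^tW)\big].
\]
Here $W\ge0$ is a nontrivial solution of $W\overset{\rm law}{=}\sum_{|u|=1}\ee^{-\xi_u}W_u$, where the $W_u$ are independent copies of $W$, independent of the first generation. The law of $W$ is unique up to scaling.
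\end{theorem}

For $F(x)=x_n$, tightness is due to Addario-Berry and Reed \cite{AR} and to Bramson and Zeitouni \cite{BZ}, and the limit law to A\"id\'ekon \cite{Aid}, each under their own assumptions. For the running maximum of a Brownian trajectory, tightness is in \cite{BBS,Rob}. Part (ii) shows that the randomly shifted Gumbel law is common to all costs that ignore the first generations. The example $F(x)=x_1$ shows that some such restriction is needed.

\medskip
Section \ref{s:prelim} collects the basic inequalities. Section \ref{s:upper} gives the upper bound in Theorem \ref{t:main}, reduces Theorem \ref{t:barrier} to that theorem, and proves a decay estimate which is uniform over decreasing sets. Section \ref{s:lower} contains the lower bound. Theorems \ref{t:test} and \ref{t:cost} are proved in Sections \ref{s:test} and \ref{s:cost}.

\section{Preliminaries}\label{s:prelim}

In Sections \ref{s:prelim} to \ref{s:lower}, $A\subset\R^n$ is a decreasing set. Constants may depend on the reproduction law and on parameters already fixed, but \emph{never on $n$ or $A$}. We write $(\cF_k)$ for the filtration of $S$.

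\subsection{Many-to-one formula and success probabilities}

The many-to-one formula (see \cite{BK}) states that for every measurable $f\ge0$,
\[
\E\Big[\sum_{|u|=k}f(V(u_1),\dots,V(u_k))\Big]=\E\big[\ee^{S_k}f(S_1,\dots,S_k)\big].
\]
A stopping time $\tau$ is a rule that can be run along every line of descent. By this formula, $\E[\ee^{S_\tau};\tau\le n]$ is the mean number of individuals of generation at most $n$ at which the rule stops. Note also that $\Phi(0)=\E[\ee^X]>1$.

An individual is \emph{successful} if some member of $\cT_n$, equal to her or descended from her, has its trajectory in $A$. For $0\le k\le n$, let $Q(x_0,\dots,x_k)$ be the probability of success of an individual of generation $k$ whose line has occupied the positions $x_0,\dots,x_k$. Since $A$ is decreasing, $Q$ is nonincreasing in each coordinate. We put $Q_k:=Q(S_0,\dots,S_k)$, so that $Q_0=\cP(A)$ and $Q_n\in\{0,1\}$.

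For $k<n$, the section $\{y\in\R^{n-k}:(x_1,\dots,x_k,x_k+y_1,\dots,x_k+y_{n-k})\in A\}$ is again decreasing. Hence an estimate proved at the root, uniformly in $n$ and $A$, applies to any individual. We call this \emph{taking a section}.

\subsection{One generation}

Fix $p\in(1,1+\delta)$ for the rest of the paper.

\begin{lemma}\label{l:one}
There is $C_0\ge1$ such that, with $\zeta(t):=\max_{0\le s\le t}(s-C_0s^p)$, every nonincreasing $f:\R\to[0,1]$ satisfies
\[
\int\zeta(f)\,\dd\mu\le\E\Big[1-\prod_{|u|=1}(1-f(\xi_u))\Big]\le\int f\,\dd\mu .
\]
\end{lemma}

\begin{proof}
The upper bound is a union bound. Let $f_1\ge f_2\ge\cdots$ be the numbers $f(\xi_u)$ and let $Z(t):=\#\{i:f_i^p>t\}$. As $\sum_ii^{-\delta/(p-1)}$ converges, H\"older's inequality gives
\[
\Big(\sum_if_i\Big)^p\le C\sum_ii^\delta f_i^p\le C\int_0^\infty Z(t)^{1+\delta}\,\dd t .
\]
Now $Z(t)$ counts the children in a left half-line. By \eqref{brood}, extended by monotone convergence to open half-lines and to $\R$, we get $\E[(\sum f_i)^p]\le C_0\int f^p\dd\mu$. Since $1-\ee^{-w}\ge w-w^p$ for $w\ge0$, the middle term in the lemma is at least $\int(f-C_0f^p)\dd\mu$. It remains to apply this to $f\wedge t_0\le f$, where $t_0$ maximizes $s-C_0s^p$.
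\end{proof}

The function $\zeta$ is concave, so $\zeta(t)\ge c_0t$ on $[0,1]$ with $c_0:=\zeta(1)>0$. By the branching property, for $k<n$,
\begin{equation}\label{step}
\E\big[\ee^{X_{k+1}}\zeta(Q_{k+1})\,\big|\,\cF_k\big]\le Q_k\le\E\big[\ee^{X_{k+1}}Q_{k+1}\,\big|\,\cF_k\big].
\end{equation}
In particular $(\ee^{S_k}Q_k)$ is a submartingale.

\subsection{Two lower bounds}

The first one is a form of the $L^p$ moment method.

\begin{lemma}\label{l:flow}
Let $1\le m\le n$ and let $(Y_k)_{k\le m}$ be a nonnegative martingale with $\ee^{-S_m}Y_m\le Q_m$. Suppose that $\ee^{-S_k}Y_k\le b_k$ for $1\le k\le m$, where the constants $b_k$ satisfy $C_0\sum_kb_k^{p-1}\le\frac12$. Then $Q_0\ge Y_0/2$.
\end{lemma}

\begin{proof}
Let $\theta_k:=1-C_0\sum_{k<i\le m}b_i^{p-1}$. We show by backward induction that $Q_k\ge\theta_k\ee^{-S_k}Y_k$. This holds for $k=m$. If it holds for $k+1$, the choice $s=\theta_{k+1}\ee^{-S_{k+1}}Y_{k+1}$ in the definition of $\zeta$ gives $\zeta(Q_{k+1})\ge\theta_k\ee^{-S_{k+1}}Y_{k+1}$. We conclude with \eqref{step}.
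\end{proof}

\begin{corollary}\label{c:flow}
Let $\alpha\in(0,1]$ and $G\in\cF_m$. If $Q_m\ge\alpha$ and $\min_{k\le m}S_k\ge-h$ on $G$, then
\[
Q_0\ge\tfrac\alpha2(2C_0m)^{-1/(p-1)}\ee^{-h}\,\p(G).
\]
\end{corollary}

\begin{proof}
Take $Y_k=\alpha(2C_0m)^{-1/(p-1)}\ee^{-h}\p(G\,|\,\cF_k)$.
\end{proof}

\begin{lemma}\label{l:line}
If $x_k\ge x_j+\eps(k-j)$ for $j\le k\le m$, then $Q(x_0,\dots,x_j)\ge\omega_\eps Q(x_0,\dots,x_m)$.
\end{lemma}

\begin{proof}
With probability at least $\omega_\eps$, an individual at $x_j$ in generation $j$ has a descendant in generation $m$ whose line stays below $x_{j+1},\dots,x_m$. By monotonicity, that descendant succeeds with conditional probability at least $Q(x_0,\dots,x_m)$.
\end{proof}

\section{Upper bounds}\label{s:upper}

\subsection{The second barrier}

Let $\tau$ be as in the definition of $\Gamma(A)$. Almost surely, the rule $\tau$ stops on the line of every $u\in\cT_n$ whose trajectory is in $A$. Markov's inequality then gives $\cP(A)\le\Gamma(A)$.

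Given a barrier $\varphi$, let $A_n:=\{x\in\R^n:\forall i\le n,\ x_i\le\varphi(i)\}$. Backward induction for optimal stopping gives $\Gamma(A_n)=U_0(0)$, where $U_n(x):=\ind_{\{x\le\varphi(n)\}}$ and
\begin{equation}\label{bellman}
U_k(x):=\ind_{\{x\le\varphi(k)\}}\min\Big(1,\int U_{k+1}(x+z)\mu(\dd z)\Big).
\end{equation}
An optimal rule stops at the first $k$ with $U_k(S_k)=1$, unless the walk has already exceeded $\varphi$. Each $U_k$ is nonincreasing and left-continuous. Hence $\{U_k=1\}=\{x\in\R:x\le\psi(k)\}$ for a second barrier $\psi$ of length $n$. Conversely, every second barrier defines an admissible rule. Therefore
\[
\Gamma(A_n)=\min_\psi\sum_{j\le n}R_j(\psi)\qquad\text{and}\qquad\Gamma(\varphi)=\inf_n\Gamma(A_n).
\]
As the tree is locally finite, $\cP(\varphi)=\inf_n\cP(A_n)$. So Theorem \ref{t:barrier} follows from Theorem \ref{t:main}.

\subsection{Raising the initial position}

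Once the success probability is small, it decays at almost the critical exponential rate when the individual is moved upwards. This fact plays the role of the stretching lemma for the KPP equation \cite{Bra} and of the steepness estimates of \cite{BZ}. Our proof compares the trajectories that stay above a concave curve with those that follow its chords.

\begin{proposition}\label{p:decay}
For every $\lambda\in(0,\frac12]$ there are $\alpha\in(0,1)$ and $C$ such that, whenever $Q(x_0,\dots,x_k)<\alpha$,
\[
\forall K\in\R,\qquad Q(x_0,\dots,x_{k-1},x_k+K)\le C\ee^{-(1-\lambda)K}.
\]
\end{proposition}

\begin{proof}
The case $k=n$ is trivial. Taking a section, we may assume $k=0$ and $x_0=0$.

The function $\Lambda(t):=\log\E[\ee^{tX}]$ is finite on $[0,1]$. It is smooth with $\Lambda''>0$ on $(0,1)$, and $\Lambda'(0+)=0$. For $s=\Lambda'(t)$ with $0<t<1$, put $I(s):=ts-\Lambda(t)$. Then $I'(s)=t$, $I''(s)>0$ and $0<I(s)\le ts$. Let
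\[
\eps:=\tfrac12\Lambda'(\lambda),\qquad\gamma(j):=\eps\big(j+j^{9/10}\big).
\]
For a constant $D>0$ chosen below, $1\le m\le n$ and $y\le\gamma(m)$, we define
\[
f_m(y):=Q\big(0,\gamma(1)+D,\dots,\gamma(m-1)+D,y+D\big).
\]

\emph{Step 1.} We choose $D$ and $\alpha\le\omega_\eps/2$ so that $Q(0)<\alpha$ implies
\begin{equation}\label{chord}
\ee^yf_m(y)\le\exp\Big(mI\big(\tfrac{\gamma(m)}m\big)+Cm^{3/5}\Big).
\end{equation}
Put $s:=(y-m^{3/5})/m$. If $s\le I(\eps)$, then \eqref{chord} holds because $f_m\le1$. Otherwise $s$ lies in the compact interval $[I(\eps),2\eps]$. Let $t:=I'(s)\le\lambda$, and let $\p_t$ have density $\ee^{tS_m-m\Lambda(t)}$ with respect to $\p$. Under $\p_t$ the first $m$ steps are independent, with mean $s$ and a variance bounded uniformly in $s$. Since $\sum_jj^{-6/5}$ converges, the H\'ajek--R\'enyi inequality provides a constant $D_0$ such that
\[
G:=\big\{\forall j\le m,\ |S_j-sj|\le j^{3/5}+D_0\big\}\qquad\text{satisfies}\qquad\p_t(G)\ge\tfrac12 .
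\]
Let $g(r):=\eps r^{-1/10}-r^{-2/5}$. On $G$ we have $S_m\le y+D_0$ and, for $1\le j\le m$,
\[
S_j-\gamma(j)\le D_0+j\big(g(m)-g(j)\big).
\]
The function $g$ is bounded on $[1,+\infty)$ and eventually decreasing. So the right-hand side is at most a constant $D\ge D_0$. With this $D$, monotonicity gives $Q_m\ge f_m(y)$ on $G$.

Consider the martingale $Y_j:=\beta\,\E[\ee^{tS_m-m\Lambda(t)}\ind_G\,|\,\cF_j]$. It satisfies $Y_0\ge\beta/2$ and
\[
\ee^{-S_j}Y_j\le b_j:=\beta\exp\big(-j(s-I(s))+j^{3/5}+D_0\big).
\]
As $s-I(s)\ge s/2\ge I(\eps)/2$, we can fix $\beta>0$, independent of $m$ and $s$, such that $C_0\sum_jb_j^{p-1}\le\frac12$. Take $\alpha:=\min(\beta/4,\omega_\eps/2)$. If $f_m(y)\ge b_m$, Lemma \ref{l:flow} would give $Q(0)\ge\alpha$. Hence $f_m(y)<b_m$, which yields \eqref{chord} since $s\le\gamma(m)/m$.

\emph{Step 2.} Let $K\ge0$, start the process from $K+D$, and put $\tau:=\inf\{j\ge1:K+S_j\le\gamma(j)\}$. By Lemma \ref{l:line}, $\omega_\eps f_n(\gamma(n))\le Q(0)<\omega_\eps$. Thus $f_n(\gamma(n))=0$, and no trajectory with $\tau>n$ belongs to $A$. By the many-to-one formula and \eqref{chord},
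\begin{equation}\label{sumtau}
\begin{aligned}
Q(K+D)&\le\sum_{m=1}^n\E\big[\ee^{S_m}f_m(K+S_m);\tau=m\big]\\
&\le\ee^{-K}\sum_{m\ge1}\p(\tau\ge m)\exp\Big(mI\big(\tfrac{\gamma(m)}m\big)+Cm^{3/5}\Big).
\end{aligned}
\end{equation}
For $m\ge3$, let $r:=\lfloor(m-1)/2\rfloor$, $s_1:=\gamma(r)/r$ and $s_2:=(\gamma(2r)-\gamma(r))/r$. These slopes lie in $[\eps,2\eps]$. Their difference is $\eps(2-2^{9/10})r^{-1/10}$ and their average is at least $\gamma(m)/m$. Put $t_i:=I'(s_i)$, so that $0<t_2\le t_1\le\lambda$. On $\{\tau\ge m\}$,
\begin{align*}
0&\le(t_1-t_2)\big(K+S_r-\gamma(r)\big)+t_2\big(K+S_{2r}-\gamma(2r)\big)\\
&=t_1K+t_1(S_r-rs_1)+t_2(S_{2r}-S_r-rs_2).
\end{align*}
The exponential Markov inequality and the uniform convexity of $I$ on $[\eps,2\eps]$ give
\[
\p(\tau\ge m)\le\ee^{\lambda K-rI(s_1)-rI(s_2)}\le C\exp\Big(\lambda K-mI\big(\tfrac{\gamma(m)}m\big)-cm^{4/5}\Big).
\]
So \eqref{sumtau} is at most $C\ee^{-(1-\lambda)K}$. Starting points below $D$ are covered by the bound $Q\le1$.
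\end{proof}

\section{Lower bound}\label{s:lower}

\subsection{Plan of the proof}

For $\rho\in(0,1)$, let
\[
T:=\inf\{k\le n:Q_k\ge\rho\},\qquad\inf\emptyset=+\infty .
\]
This rule is admissible in the definition of $\Gamma(A)$. We will show that it is optimal up to a constant when $\rho$ is small enough.

By \eqref{step}, the first moment overestimates the probability by about $Q_k^p$ at each step before $T$. The danger is that these errors accumulate over many generations. The next proposition rules this out. It says that an individual with $Q\approx\ee^{-\ell}$ contributes almost $\ee^{-\ell}$, hence much more than $\ee^{-p\ell}$, to the stopping line \emph{within $O(\ell)$ generations}.

\begin{proposition}\label{p:key}
For every $\eta\in(0,\frac14)$ there are integers $b,\ell_0$ and a number $\rho_0\in(0,1)$ with the following property. If $\rho\le\rho_0$, $\ell\ge\ell_0$ is an integer and $\ee^{-\ell}\le Q_0<\rho$, then
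\[
R:=\E\big[\ee^{S_T}Q_T;\,T\le b\ell\big]\ge\ee^{-(1+9\eta)\ell}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}, given Proposition \ref{p:key}]
Take $9\eta=(p-1)/2$ and $\rho=\ee^{-\ell_1}\le\rho_0$, where the integer $\ell_1\ge\ell_0$ is fixed below. If $Q_0\ge\rho$, then $\Gamma(A)\le1\le Q_0/\rho$. So assume $Q_0<\rho$. The quantity $R_*:=\E[\ee^{S_T}Q_T;T\le n]$ is finite and at least $\rho\,\Gamma(A)$.

Multiply the first inequality in \eqref{step} by $\ee^{S_k}\ind_{\{T>k\}}$ and take expectations. Use $\zeta(t)\ge c_0t$ on $\{T=k+1\}$ and $\zeta(t)\ge t-C_0t^p$ on $\{T>k+1\}$. Summing over $k<n$, we obtain
\begin{equation}\label{telescope}
Q_0\ge c_0R_*-C_0\sum_{k\le n}\E\big[\ee^{S_k}Q_k^p;\,T>k\big].
\end{equation}
For $\ell>\ell_1$, let $B_{k,\ell}:=\{T>k,\ \ee^{-\ell}\le Q_k<\ee^{1-\ell}\}$. Taking a section in Proposition \ref{p:key} gives
\[
\ee^{-(1+9\eta)\ell}\,\E\big[\ee^{S_k};B_{k,\ell}\big]\le\E\big[\ee^{S_T}Q_T;\,k<T\le k+b\ell\big].
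\]
The sum over $k$ of the right-hand side is at most $b\ell R_*$. Therefore
\[
\sum_{k\le n}\E\big[\ee^{S_k}Q_k^p;\,T>k\big]\le R_*\sum_{\ell>\ell_1}\ee^pb\ell\,\ee^{-(p-1)\ell/2}.
\]
We fix $\ell_1$ so large that the last series is at most $c_0/(2C_0)$. Then \eqref{telescope} gives $Q_0\ge\frac12c_0\rho\,\Gamma(A)$.
\end{proof}

The rest of the section proves Proposition \ref{p:key}. We first find a large set of trajectories which stay above a certain line, and which would be stopped if they touched it. We then lower them gradually until they do.

\subsection{Choice of the constants}

Since $X$ is centered and not constant, $\log\E[\ee^{-tX}]\ge c\min(t,t^2)$ for $t\ge0$. The Cram\'er rate function of $X$ at $-2s$ is therefore $O(s^2)$ as $s\downarrow0$. Fix $s>0$ for which it is less than $\eta s$. The lower bound in Cram\'er's theorem needs no moment assumption \cite[Theorem 2.2.3]{DZ}. It gives an integer $b$ such that $B:=sb\ge3$ and $\p(S_b\le-B)>\ee^{-\eta B}$. Next we choose $J>0$ so large that
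\begin{equation}\label{J}
\p\Big(S_b\le-B,\ \max_{k\le b}|X_k|\le J\Big)\ge q:=\ee^{-\eta B},\qquad
\vartheta:=\frac{\mu(\R)}{\mu((-\infty,J])}\le\ee^{\eta/b}.
\end{equation}
Let $\lambda:=\eta/(Jb+2)$, and let $\alpha$ be given by Proposition \ref{p:decay} for this $\lambda$. Finally, set
\[
\eps:=\eta/b,\qquad\rho_0:=\alpha\,\omega_\eps,\qquad r:=\lceil3\ell/B\rceil\le\ell,\qquad m:=rb\le b\ell .
\]
Below, ``for large $\ell$'' refers only to these constants, and not to $\rho$.

If $m\ge n$, then $R\ge Q_0$ by optional stopping, since $Q_n=0$ on $\{T=+\infty\}$. We may thus assume $m<n$.

\subsection{Finding a line}

The $\mu$-average of a nonincreasing function over $(-\infty,J]$ is at least its average over $\R$. So \eqref{step} implies $Q_k\le\vartheta\,\E[\ee^{X_{k+1}}Q_{k+1}\ind_{\{X_{k+1}\le J\}}\,|\,\cF_k]$. Iterating up to time $T\wedge m$, and using $\vartheta^m\le\ee^{\eta\ell}$, we get
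\begin{equation}\label{split}
\ee^{-(1+\eta)\ell}\le R+\E\Big[\ee^{S_m}Q_m;\ T>m,\ \max_{k\le m}X_k\le J\Big].
\end{equation}
If $R$ is at least half of the left-hand side, we are done for large $\ell$. We assume from now on that the second term is.

Define
\[
\Theta:=\sup\{a\in\Z:Q(S_0,\dots,S_{m-1},a)\ge\alpha\}.
\]
On $\{T>m\}$ we have $\Theta<+\infty$. Proposition \ref{p:decay} then gives $Q_m=0$ if $\Theta=-\infty$, and otherwise
\begin{equation}\label{Qm}
\ee^{S_m}Q_m\le C\ee^{\lambda S_m+(1-\lambda)\Theta}.
\end{equation}
For $a\in\Z$ and $t\ge0$, we introduce the line $a_k:=a-\eps(m-k)$ and the events
\[
\cD^a:=\Big\{\Theta\ge a,\ \max_{k\le m}X_k\le J\Big\},\qquad
\cU^a_t:=\big\{\forall\,0\le k\le m,\ S_k>a_k-t\big\}.
\]
The indicator of $\cD^a$ is nonincreasing in each of $X_1,\dots,X_m$. We claim that
\begin{equation}\label{touch}
\max_{j\le m}Q_j\ge\rho_0\qquad\text{on }\cD^a\setminus\cU^a_0 .
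\end{equation}
Indeed, let $j\le m$ be the last index with $S_j\le a_j$. If $j=m$, then $Q_m\ge\alpha$. If $j<m$, then Lemma \ref{l:line}, applied to $(S_0,\dots,S_{m-1},a)$, gives $Q_j\ge\omega_\eps\alpha$.

Consider the event in \eqref{split}, intersected with $\{\Theta=a\}$. By \eqref{touch} it is contained in $\cD^a\cap\cU^a_0$. The condition for $k=0$ shows that it is empty unless $a<\eps m\le\eta\ell$. On this event $S_m\le Jb\ell$, so \eqref{Qm} and the choice of $\lambda$ give
\[
\ee^{S_m}Q_m\le C\ee^{\eta\ell+\max(a,-2\ell)}.
\]
The values $\Theta<-2\ell$ together contribute at most $C\ee^{-(2-\eta)\ell}$ to \eqref{split}, which is negligible. At most $3\ell$ other values remain. Hence, for large $\ell$, there is an integer $a\in[-2\ell,\eta\ell]$ such that
\begin{equation}\label{mass}
\ee^a\,\p(\cD^a\cap\cU^a_0)\ge\ee^{-(1+3\eta)\ell}.
\end{equation}
We fix this $a$ and drop it from the notation.

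\subsection{Lowering the walk}

Let $t:=2Jb$ and $G:=(\cD\cap\cU_t)\setminus\cU_0$. On $G$ the walk reaches the line, but overshoots it by less than $t$. We bound $\p(G)$ from below.

Split the $m$ steps into $r$ consecutive blocks of length $b$. Let $E_i$ be the event that each of the first $i$ blocks has sum at most $-B$, and put $\nu_i:=\p(\cD\cap\cU_0\cap E_i)$. Then $\nu_0=\p(\cD\cap\cU_0)$. Also $\nu_r=0$, because $S_m\le-3\ell<a$ on $E_r$.

\begin{lemma}\label{l:lower}
For $1\le i\le r$, we have $q\,\nu_{i-1}\le\nu_i+\p(G)$.
\end{lemma}

\begin{proof}
Let $\cG$ be generated by the steps outside block $i$, and by the indices and values of the steps of block $i$ that fall outside $[-J,J]$. Given $\cG$, the remaining steps are independent, with the law of $X$ conditioned on $|X|\le J$.

Where $\p(\cD\,|\,\cG)>0$, all the revealed steps of block $i$ are less than $-J$. By \eqref{J}, block $i$ then has sum at most $-B$ with conditional probability at least $q$. This event and $\cD$ are both decreasing in the remaining steps, so they are positively correlated by Harris's inequality \cite{Har}. Since $E_{i-1}\in\cG$, we get
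\[
q\,\p(\cD\cap E_{i-1}\,|\,\cG)\le\p(\cD\cap E_i\,|\,\cG).
\]
Changing the remaining steps moves each $S_k$ by at most $t$. Hence the event $\{\p(\cU_0\,|\,\cG)>0\}$ contains $\cU_0$ and is contained in $\cU_t$, up to null sets. Integrating over it gives
\[
q\,\nu_{i-1}\le\p(\cD\cap E_i\cap\cU_t)\le\nu_i+\p(G).\qedhere
\]
\end{proof}

The lemma yields $\nu_0\le rq^{-r}\p(G)$. Since $r\le\ell$ and $q^{-r}\le\ee^{\eta(3\ell+B)}$, \eqref{mass} gives, for large $\ell$,
\begin{equation}\label{massG}
\ee^a\,\p(G)\ge\ee^{-(1+7\eta)\ell}.
\end{equation}

\subsection{Return to the tree}

The set $A':=\{x\in\R^m:\max_{j\le m}Q(0,x_1,\dots,x_j)\ge\rho_0\}$ is decreasing. On $G$, the trajectory of $S$ belongs to $A'$ by \eqref{touch}, and $\min_{k\le m}S_k\ge a-\eta\ell-t$. Corollary \ref{c:flow}, applied to $A'$, and \eqref{massG} give
\[
\cP(A')\ge c\,\ell^{-1/(p-1)}\ee^{-(1+8\eta)\ell}.
\]
With at least this probability, some individual of generation at most $m$ has $Q\ge\rho_0$. Choose one in the first generation where this occurs. She is successful, for $A$, with conditional probability at least $\rho_0$. As $\rho\le\rho_0$, the rule $T$ stops at her or at one of her ancestors, who is then successful too.

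Now $R$ is the mean number of successful individuals of generation at most $b\ell$ at which $T$ stops. Hence $R\ge\rho_0\cP(A')\ge\ee^{-(1+9\eta)\ell}$ for large $\ell$. This proves Proposition \ref{p:key}, and with it Theorems \ref{t:main} and \ref{t:barrier}. \qed

\section{The explicit test}\label{s:test}

In this section $\E|X|^3<+\infty$ and $\varphi$ is finite. For a sequence following the recursion in \eqref{test}, we write $L_n:=\varphi(n)-y_n$ and $d_n:=\kappa/L_n^2$.

\subsection{Extinction}

The next lemma takes the place of Mogul'skii's estimate in \cite{Jaf}.

\begin{lemma}\label{l:norm}
Let $Pf(x):=\E[f(x-X)]$. There is $C_1>0$ such that, if $f\in L^2(\R)$ vanishes outside an interval of length $L$, then
\[
\|Pf\|_2\le\exp\big(-\kappa/(L+C_1)^2\big)\|f\|_2 .
\]
\end{lemma}

\begin{proof}
With $\Delta:=|X_1-X_2|$, we have $\|Pf\|_2^2=\E\int f(x)f(x+\Delta)\,\dd x$. If $\Delta>0$, a coset of $\Delta\Z$ meets the interval in $N\le L/\Delta+1$ consecutive points. The top eigenvalue of a path on $N$ vertices gives $\sum_{i<N}v_iv_{i+1}\le\cos(\frac\pi{N+1})\sum_{i\le N}v_i^2$. Integrating over the cosets, we obtain
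\[
\|Pf\|_2^2\le\E\Big[\cos\frac{\pi\Delta}{L+2\Delta}\Big]\|f\|_2^2\le\Big(1-\frac{2\kappa}{L^2}+\frac C{L^3}\Big)\|f\|_2^2 .
\]
Here we used $\cos\theta\le1-\theta^2/2+\theta^3$ for $\theta\ge0$, $\E[\Delta^2]=2\sigma^2$ and $\E[\Delta^3]<+\infty$. This proves the lemma for $L$ at least some $L_0$. For smaller $L$, enlarge the interval and add $L_0$ to $C_1$.
\end{proof}

Suppose that $\varphi(n)\le C(n+1)^{1/3}$ and that \eqref{test} has no solution. Start the recursion from $y_0=-K$, with $K\ge1$. As long as it is defined, $L_i^3\le C_2(i+K^3)$ with $C_2$ independent of $K$. Set $D':=C_2/\kappa$ and $D:=D'+C_1+1$, and take $K>D$. There is a first $n\ge1$ with $L_n\le D$. We use the second barrier
\[
\psi(i):=y_i+D\quad(i<n),\qquad\psi(n):=\varphi(n)\le y_n+D .
\]
Then $R_0(\psi)=0$.

Add to $S$ an independent variable, uniform on $[0,1]$. While $S$ stays between the barriers, the shifted walk stays in the intervals $[\psi(i),\varphi(i)+1]$, of length $L_i-D+1\le L_i$. Apply Lemma \ref{l:norm} to its killed density at times $0,\dots,j-2$, and the Cauchy--Schwarz inequality at time $j-1$. For $1\le j\le n$, this gives
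\[
R_j(\psi)\le\ee^{y_j+D}L_{j-1}^{1/2}\exp\Big(-\sum_{i=0}^{j-2}\frac\kappa{(L_i-D')^2}\Big).
\]
Now $y_j\le-K+\kappa+\sum_{i\le j-2}d_i$, and
\[
\frac\kappa{(L_i-D')^2}\ge d_i+\frac{2\kappa D'}{L_i^3}\ge d_i+\frac2{i+K^3}.
\]
Consequently,
\[
\Gamma(\varphi)\le C\ee^{-K}\sum_{i\ge0}(i+K^3)^{1/6}\Big(\frac{K^3}{i+K^3}\Big)^2\le CK^{7/2}\ee^{-K}.
\]
Letting $K\to+\infty$ gives $\cP(\varphi)=0$.

\subsection{Survival}

Suppose that $\varphi$ is nondecreasing and that \eqref{test} has a solution. Lowering $y_0$ by $h$ lowers every $y_n$ by at least $h$. We may therefore assume that $y_0\le0$ and that $\inf_nL_n$ is as large as we wish. By Theorem \ref{t:barrier}, no second moment is needed: we only have to bound $\Gamma$ from below. We do so with a discrete version of the sine martingales of the Brownian theory (see \cite{BBS}).

Let $s(\theta)$ be equal to $\theta$ for $\theta\le0$, to $\sin\theta$ on $[0,\pi]$, and to $\pi-\theta$ for $\theta\ge\pi$. This function is concave, and $s''=-s^+$ is $1$-Lipschitz. For $y<z$, put
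\[
H(y,z;x):=(z-y)\,s\Big(\pi\frac{x-y}{z-y}\Big),\qquad H_n(x):=H(y_n,\varphi(n);x).
\]
We have $\partial_zH=s(\theta)-\theta s'(\theta)\in[0,\pi]$, where $\theta$ is the argument of $s$. By symmetry, $\partial_yH\in[-\pi,0]$. As $\varphi$ is nondecreasing, it follows that $H_{n+1}\ge H_n-\pi d_n$. Taylor's formula then gives a constant $C_3$, depending only on the law of $X$, such that
\begin{equation}\label{taylor}
\E[H_{n+1}(x+X)]\ge H_n(x)-d_n\big(H_n(x)^++C_3\big).
\end{equation}
Let $B:=C_3+1$. Define $\chi(t)$ as $0$ for $t\le-2B$, as $(t+2B)^2/(4B)$ on $[-2B,0]$, and as $t+B$ for $t\ge0$. This function is convex, nondecreasing and $1$-Lipschitz, and $\chi(t)\ge t+B$ everywhere. We claim that, if $\inf_nL_n$ is large enough,
\begin{equation}\label{sub}
\forall n\ge0,\ \forall x\in\R,\qquad\E\big[\chi(H_{n+1}(x+X))\big]\ge\ee^{-d_n}\chi(H_n(x)).
\end{equation}
Put $t:=H_n(x)\le L_n$. There is nothing to prove if $t\le-2B$.

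If $t\ge0$, then by \eqref{taylor} the left-hand side is at least $(1-d_n)(t+B)+d_n$. This suffices, because $\ee^{-d_n}\le1-d_n+d_n^2$ and $d_n(L_n+B)\le1$.

If $-2B<t<0$, then $x$ is within distance $B$ of $y_n$ or of $\varphi(n)$. Since $|s(\theta)-\theta|\le|\theta|^3$, the left-hand side is at least $\E[\chi(t\pm\pi X)]-CL_n^{-2}$, the sign depending on the endpoint. The Jensen gap $\E[\chi(t\pm\pi X)]-\chi(t)$ is continuous in $t$. It is positive on $[-2B,0]$ because $X$ takes both signs, so it is bounded below there. This proves \eqref{sub}.

Choose $c>0$ such that $c\chi(\pi v)\le\ee^v$ for all $v$, and set $w_n(x):=c\,\ee^{y_n}\chi(H_n(x))$. Then $w_n(x)\le\ee^x$, $w_n(x)=0$ for $x>\varphi(n)+B$, and $w_0(0)>0$. By \eqref{sub},
\[
Y_k:=w_k(S_k)\ind_{\{\forall i\le k,\ S_i\le\varphi(i)+B\}}
\]
is a submartingale. For a rule $\tau$ that is admissible for the barrier $\varphi+B$ up to time $n$, we get $w_0(0)\le\E[Y_{\tau\wedge n}]\le\E[\ee^{S_\tau};\tau\le n]$. Hence $\Gamma(\varphi+B)>0$, and $\cP(\varphi+B)>0$ by Theorem \ref{t:barrier}.

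Finally, with positive probability some line of descent reaches $(-\infty,-B]$ by negative steps only. Since $\varphi$ is nonnegative and nondecreasing, the branching property gives $\cP(\varphi)>0$. Theorem \ref{t:test} is proved. \qed

\begin{remark}\label{r:ac}
By comparison, \eqref{test} has a solution as soon as it has one with ``$=$'' replaced by ``$\ge$''. If $\varphi(n)=an^{1/3}$ with $a=b+3\kappa/b^2$ and $b>0$, then $y_n=(a-b)n^{1/3}-b$ is such a sequence. The smallest $a$ of this form is $a_c$. For branching Brownian motion, survival at $a_c$ is due to Roberts \cite{Rob}.
\end{remark}

\section{The minimal cost}\label{s:cost}

If $F$ is a cost and $A=\{F\le t\}$, then $A$ is decreasing and $Q(x_0)=\p(M_F\le t-x_0)$.

\subsection{Tightness}

\begin{lemma}\label{l:boost}
Let $\beta\in(0,1)$. As $K\to+\infty$, $\p(t+K<M_F<+\infty)\to0$ uniformly over the pairs $(F,t)$ such that $\p(M_F\le t)\ge\beta$.
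\end{lemma}

\begin{proof}
Let $A=\{F\le t\}\subset\R^n$, fix $k\ge1$, and put $j:=k\wedge n$ and $h:=\log(2/\beta)$. Stopping at the first passage below $-h$, we see that some individual goes below $-h$ with probability at most $\ee^{-h}$. With $f(y):=Q(0,-h,\dots,-h,y)$, where $y$ is the position in generation $j$, it follows that $\E[\ee^{S_j}f(S_j)]\ge\beta/2$.

Take $\alpha$ from Proposition \ref{p:decay} with $\lambda=\frac12$. If $f(-a)<\alpha$, the last expectation is at most $C\ee^{-a/2}\Phi(\frac12)^k$. Hence $f(-a)\ge\alpha$ for some $a\ge h$ depending only on $\beta$ and $k$.

Now start the process from $-K$. If all individuals up to generation $k$ lie below $-a$, the members of $\cT_j$ succeed independently, each with probability at least $\alpha$. If $j=n$, they succeed surely. Therefore
\[
\p(t+K<M_F<+\infty)\le\p\Big(\max_{|u|\le k}V(u)>K-a\Big)+\E\big[(1-\alpha)^{\#\cT_k};\cT_k\ne\emptyset\big].
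\]
Let $K\to+\infty$ and then $k\to\infty$, recalling that $\#\cT_k$ tends almost surely to $0$ or to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cost}(i)]
Suppose first that every individual has at least one child. Then $M_F$ is finite, and so is $m_F$ by Theorem \ref{t:main}. We may assume $\lambda\le\frac12$. Take $\alpha$ from Proposition \ref{p:decay}. Since $\p(M_F\le m_F-1)<\frac12$, Lemma \ref{l:boost} gives a constant $K_0$ such that $\p(M_F\le m_F-K_0)<\alpha$ for all $F$. Proposition \ref{p:decay} and Theorem \ref{t:main} then yield
\[
\Gamma(\{F\le m_F-K\})\le C_\lambda\ee^{-(1-\lambda)K}.
\]
This inequality involves only $\mu$. As $\Phi(0)>1$, the measure $\mu$ is always the intensity of a bounded nonempty brood with independent displacements. So the inequality holds in general, and it bounds the lower tail. The upper tail follows from Lemma \ref{l:boost}, because $\p(M_F\le m_F+1)\ge c/2$ by Theorem \ref{t:main}.
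\end{proof}

\subsection{The limit law}

We now make the assumptions of Theorem \ref{t:cost}(ii). We will use the following theorem, whose hypotheses are implied by \eqref{crit} and the non-lattice condition.

\begin{theorem}[Alsmeyer, Biggins and Meiners {\cite[Sections 2 and 3]{ABM}}]\label{t:ABM}
The variable $W$ of Theorem \ref{t:cost} exists, and its law is unique up to scaling. Let $g:[0,+\infty)\to[0,1]$ be nonincreasing, with $g(0)=g(0+)=1$ and $g(t)\in(0,1)$ for some $t$. If $g(t)=\E[\prod_{|u|=1}g(t\ee^{-\xi_u})]$ for all $t$, then $g(t)=\E[\ee^{-htW}]$ for some constant $h>0$.
\end{theorem}

We also need a ratio estimate, in the manner of Stone \cite{Sto}.

\begin{lemma}\label{l:ratio}
For every $\eta>0$ there are $c>0$ and events $E_j\in\cF_j$ such that, for large $j$, $\p(E_j^c)\le\ee^{-cj}$ and every nonincreasing $f\ge0$ satisfies
\[
\E\big[\ee^{S_j}f(S_j);E_j\big]\le\ee^{2\eta}\,\E\big[\ee^{S_{j\pm1}}f(S_{j\pm1})\big].
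\]
\end{lemma}

\begin{proof}
We treat each sign separately and intersect the two events. The differences of points of the support of $X$ generate a dense subgroup of $\R$. So there are distinct points $z_1,\dots,z_r$ of the support and integers $n_1,\dots,n_r$ with $\sum n_l=\pm1$ and $\sum n_lz_l\in(-\eta,0)$. Take small disjoint intervals $I_l$ around the $z_l$. Let $N^j$ be the vector whose $l$-th entry counts the steps among $X_1,\dots,X_j$ that lie in $I_l$.

If the intervals are small enough, the law of $S_j$ given $N^j=\nu$ and that of $S_{j\pm1}$ given $N^{j\pm1}=\nu+(n_l)$ can be coupled so that $S_{j\pm1}-S_j\in(-\eta,0)$. It suffices to share as many steps as possible. Under this coupling, $\ee^{S_j}f(S_j)\le\ee^\eta\ee^{S_{j\pm1}}f(S_{j\pm1})$.

Let $E_j$ be the event that $|N^j_l/j-\p(X\in I_l)|\le\eta'$ for all $l$. Its complement is exponentially unlikely. For $\eta'$ small and $j$ large, the multinomial formula gives $\p(N^j=\nu)\le\ee^\eta\p(N^{j\pm1}=\nu+(n_l))$ for all $\nu$ allowed by $E_j$. Summing over $\nu$ ends the proof.
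\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cost}(ii)]
Subtracting constants, we assume $m_{F_i}=0$. Put
\[
\cM f(x):=\int f(x+z)\mu(\dd z),\qquad\cQ f(x):=\E\Big[1-\prod_{|u|=1}(1-f(x+\xi_u))\Big].
\]
For $k\le k_i$, let $F_{i,k}$ be the cost obtained from $F_i$ by deleting the first $k$ coordinates. Set $f_k^i(x):=\p(M_{F_{i,k}}\le-x)$ and $a_k^i:=-m_{F_{i,k}}$. Then $f_k^i=\cQ f_{k+1}^i$ for $k<k_i$. We show that every limit point of $f_0^i$ is a fixed point of $\cQ$.

\emph{Step 1: uniform estimates.} We omit the index $i$; all bounds are uniform in $i$ and $k$, provided the generations involved are at most $k_i$. Let $\omega>0$ be the survival probability of the tree without barrier. By part (i),
\begin{equation}\label{tails}
f_k(a_k+y)\le C_\lambda\ee^{-(1-\lambda)y}\quad(y\in\R),\qquad f_k(a_k-y)\ge\omega-o(1)\quad(y\to+\infty).
\end{equation}
Fix $y_0$ such that $f_k(a_k-y_0)\ge\omega/2$. From $f_k\le\cM^jf_{k+j}$ we get
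\[
\omega/2\le C_\lambda\Phi(1-\lambda)^j\ee^{(1-\lambda)(a_{k+j}-a_k+y_0)}.
\]
In the other direction, Lemma \ref{l:line} gives $f_k(a_{k+j}-y_0-\eps j)\ge\omega_\eps\omega/2$, which we compare with \eqref{tails}. Since $\Phi(1-\lambda)\to1$ as $\lambda\to0$, we obtain, for every $\eps>0$,
\begin{equation}\label{speed}
|a_{k+j}-a_k|\le\eps j+C_\eps .
\end{equation}

For small $\eta>0$ and large $y$, let $j:=\lceil y/\eta\rceil$ and
\[
G:=\Big\{S_j\le-(1+\eta)y,\ \min_{l\le j}S_l\ge-(1+2\eta)y\Big\}.
\]
The steps now have exponential moments on both sides. A tilt with parameter $O(\eta)$ gives them mean $-\eta(1+\frac32\eta)$, so the law of large numbers shows that $\p(G)\ge\ee^{-C\eta y}$. On $G$ we have $a_k+y+S_j\le a_{k+j}-y_0$, by \eqref{speed}. Corollary \ref{c:flow} thus gives $f_k(a_k+y)\ge\ee^{-(1+C\eta)y}$ for large $y$, with $C$ independent of $\eta$.

By \eqref{speed} and Helly's theorem, any subsequence has a further subsequence along which, for every $k$, $a_k^i$ converges to some $a_k$ and $f_k^i$ converges at continuity points to a right-continuous $f_k$. From now on we work with these limits. The relation $f_k=\cQ f_{k+1}$ holds outside a countable set, hence everywhere. The limits satisfy \eqref{tails}, \eqref{speed} and $f_k\le\omega$, and uniformly in $k$,
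\begin{equation}\label{lowtail}
f_k(a_k+y)\ge\ee^{-y-o(y)}\qquad(y\to+\infty).
\end{equation}

\emph{Step 2: uniformly in $k$, $f_{k+1}(x)/f_k(x)\to1$ as $|x-a_k|\to\infty$.} Put $y:=x-a_k$. As $y\to-\infty$, both functions tend to $\omega$. Let $y\to+\infty$, and fix $\beta\in(1,p)$ with $\Phi(\beta)<+\infty$. By \eqref{tails}, $f_l(z)^p\le C\ee^{-\beta(z-a_l)}$. Lemma \ref{l:one} and \eqref{speed} then give
\[
0\le\cM^jf_{k+j}(x)-f_k(x)\le C_0\sum_{l=1}^j\cM^l(f_{k+l}^p)(x)\le C^{j}\ee^{-\beta y}.
\]
A bound of the same form holds for $\cM^{j-1}f_{k+j}(x)-f_{k+1}(x)$. Take $j:=\lfloor\theta y\rfloor$ with $\theta>0$ small. Both errors are then at most $\ee^{-(1+c)y}$, which is negligible by \eqref{lowtail}.

It remains to compare $\cM^jf_{k+j}(x)$ with $\cM^{j-1}f_{k+j}(x)$. We use Lemma \ref{l:ratio} in both directions. For $l\in\{j-1,j\}$, \eqref{tails}, \eqref{speed} and the Cauchy--Schwarz inequality give
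\[
\E\big[\ee^{S_l}f_{k+j}(x+S_l);E_l^c\big]\le C_\lambda\ee^{-(1-\lambda)y+o(y)}\Phi(1-2\lambda)^{l/2}\ee^{-cl/2}.
\]
For $\lambda$ small enough, this too is negligible by \eqref{lowtail}. As $\eta$ in Lemma \ref{l:ratio} is arbitrary, the claim follows.

\emph{Step 3: $f_k$ does not depend on $k$.} We use a sliding argument, as is done for transition fronts in \cite{BH}. By Step 2 and \eqref{lowtail}, $\rho:=\inf_{k,x}f_{k+1}(x)/f_k(x)$ is positive. Suppose that $\rho<1$. By Step 2, the infimum is unchanged if we restrict it to $|x-a_k|\le y_1$, for some $y_1$.

Mark each child $u$ of the root independently with probability $f_{k+1}(x+\xi_u)$, and let $N$ be the number of marks. Then
\[
f_{k+1}(x)\ge\cQ(\rho f_{k+1})(x)=\E\big[1-(1-\rho)^N\big]\ge\rho f_k(x)+\rho(1-\rho)\p(N\ge2).
\]
By \eqref{speed} and \eqref{lowtail}, $\p(N\ge2)$ is bounded below on $\{|x-a_k|\le y_1\}$, uniformly in $k$. This contradicts the definition of $\rho$. So $f_{k+1}\ge f_k$. The same argument, applied to $\inf_{k,x}f_k(x)/f_{k+1}(x)$, gives the reverse inequality.

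\emph{Step 4: conclusion.} We have $f_0=\cQ f_0$. Theorem \ref{t:ABM}, applied to $g(t):=1-f_0(-\log t)$, shows that along our subsequence
\[
\p(M_{F_i}>t)\longrightarrow\E\big[\exp(-h\ee^tW)\big]
\]
for some $h>0$. The limit is continuous and strictly decreasing in $t$. Hence $t_i:=\inf\{t:\p(M_{F_i}>t)\le\E[\ee^{-W}]\}$ tends to $-\log h$ along the subsequence, and $\p(M_{F_i}>t_i+t)\to\E[\exp(-\ee^tW)]$. Every subsequence contains such a further subsequence. So $(t_i)$ is bounded and the convergence holds along the whole sequence.
\end{proof}

\appendix
\section{The non-critical case and the role of the assumptions}\label{s:app}

Let $\Psi:=\log\Phi$. Suppose that $1<\Phi(0)<+\infty$, that \eqref{brood} holds, and that $t^*\Psi'(t^*)=\Psi(t^*)<+\infty$ for some $t^*>0$. The appendix of \cite{Jaf} describes when such a $t^*$ exists. The positions $t^*V(u)+\Psi(t^*)|u|$ then satisfy \eqref{crit}. This change of variables preserves decreasing sets, condition \eqref{brood}, and the mean number of individuals stopped by a rule. Theorems \ref{t:barrier} and \ref{t:main} therefore hold for the original walk, with $\Gamma$ defined as the infimum of that mean number.

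The following three examples mark the limits of these results.

a) The conclusion may fail when $t^*$ does not exist. Take the binary tree with independent displacements uniform on $\{0,1\}$, and $\varphi=0$. The survivors form a critical Galton--Watson process, so $\Gamma(\varphi)=1$ and $\cP(\varphi)=0$.

b) Monotonicity in the positions cannot be replaced by monotonicity in the displacements. Take the binary tree with independent Gaussian displacements satisfying \eqref{crit}. Let $A\subset\R^n$ be the set of trajectories whose steps are all below the median. Again $\Gamma(A)=1$, while $\cP(A)\to0$ as $n\to\infty$.

c) For $n=1$ and $A=(-\infty,a]$, Theorem \ref{t:main} reads $\p(Z_a\ge1)\ge c\min(1,\E[Z_a])$. This fails if more and more negative displacements occur only when shared by larger and larger broods. Such broods can be made so rare that the number of children has all its moments and $\Phi$ is finite everywhere. So a condition that is uniform in $a$, such as \eqref{brood}, cannot be avoided in the two-sided estimate. We have not determined whether the bare equivalence between $\cP(\varphi)>0$ and $\Gamma(\varphi)>0$ persists for those laws.

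\end{document}
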